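# Farey fractions, anticanonical cycles, and stable log del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the surfaces in the KSBA/Hacking compactification of the space of pairs $(S,D)$, where $S$ is a del Pezzo surface of any degree and $D$ is proportional to $-K_S$. Outside a bounded family that does not depend on the degree of $D$, every such surface is a deformation of one of two explicit surfaces built from a Farey sequence. We obtain uniform equations, and sharp bounds for the index and the number of components. When $D$ is pluri-anticanonical, we show that the moduli stack is singular, with at most three exceptions.

## 1. Introduction

This paper gives a single description of the boundary surfaces in all the compact moduli spaces of almost K3 pairs.

Fix a deformation type of smooth del Pezzo surfaces, of degree $k=K^2$. Fix coprime integers $0<m<n$ such that $m$ divides $K$ in the Picard group. Thus $m=1$, except that $m=3$ is allowed for $\mathbb P^2$ and $m=2$ for $\mathbb P^1\times\mathbb P^1$. Consider smooth pairs $(S,D)$ with $nK_S+mD\sim0$. Let $\mathfrak X$ be their reduced closure in the stack of pairs for which $(S,(m/n+\epsilon)D)$ is KSBA stable, where $0<\epsilon\ll1$.

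Hacking [Hac] introduced these spaces for $\mathbb P^2$. Deopurkar and Han [DH] treated curves of class $(3,3)$ on the quadric. They found eight surfaces, proved that $\mathfrak X$ is smooth, and raised the problem of describing the boundary uniformly and explicitly for all del Pezzo surfaces. The number of surfaces grows without bound with $n$, so we organize them around their most degenerate members.

Let $\mathcal F_{k,n}\subset\mathbb R/k\mathbb Z$ be the set of fractions with denominator at most $n$. It has
$$N=k\,(\varphi(1)+\dots+\varphi(n))$$
elements, arranged in a cycle. Take a variable $w$ of degree $1$. For each $a\in\mathcal F_{k,n}$, take a variable $\vartheta_a$ whose degree is the denominator of $a$. The *Farey cone* is
$$F_{k,n}=\operatorname{Proj}\ \mathbb C[w,\vartheta_a]\big/(\vartheta_a\vartheta_b : a\ne b\text{ not adjacent}).$$
This formula assumes $N\ge4$. The remaining case, $(k,n)=(1,2)$, is defined in §3. The *folded Farey cone* is
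$$G_{k,n}=F_{2k,n}/\iota,\qquad \iota(w)=-w,\quad \iota(\vartheta_a)=\vartheta_{-a}.$$
Both surfaces have $N$ components.

We say that $S$ *specializes* to $S_0$ if a finite chain of isotrivial $\mathbb Q$-Gorenstein degenerations leads from $S$ to $S_0$. In that case $S$ occurs in every neighbourhood of the origin in the versal deformation of $S_0$. An *anticanonical cycle* is a singular curve $B\in|-K_S|$ such that $(S,B)$ is semi log canonical (slc).

**Theorem 1.** *Let $(S,D)$ be a point of $\mathfrak X$. At least one of the following holds.*

- (a) *$S$ has an anticanonical cycle and specializes to $F_{k,n}$.*
- (b) *$S$ has a point of index $2$ whose canonical cover is a cusp or a degenerate cusp, $n$ is even, and $S$ specializes to $G_{k,n}$.*
- (c) *$S$ has only Du Val singularities, or is a cone over an elliptic curve.*
- (d) *$k\le4$, and $S$ has a tail of type $D$ or $E$, as in Proposition 5.1.*
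- (e) *$S$ is normal and has a point of index $q\in\{2,3,4,6\}$, with $q\mid n$, whose canonical cover is simple elliptic.*

*The surfaces in (c), (d) and (e) lie in a bounded family independent of $(m,n)$.*

*Conversely, let $m=1$. Then $F_{k,n}$ occurs in $\mathfrak X$. So does every small deformation of $F_{k,n}$, or of $G_{k,n}$ for even $n$, that smooths to the given deformation type.*

For example, if $k\ge5$ and $n$ is prime to $6$, then every surface outside the classical case (c) is a deformation of the one surface $F_{k,n}$. The description comes with equations.

**Theorem 2.** *Let $(S,D)$ be a point of $\mathfrak X$, and let $R$ be the anticanonical ring of $S$.*

1. *In case (a) with $N\ge4$, the ring $R$ has generators $w$ and $\vartheta_a$, for $a\in\mathcal F_{k,n}$. The monomials $w^l\vartheta_a^i\vartheta_b^{i'}$ with $a,b$ adjacent form a basis. Expanding the $N(N-3)/2$ non-adjacent products $\vartheta_a\vartheta_b$ in this basis gives a Gröbner basis of the relations.*
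2. *In case (b), the ring $R$ is generated by $2N+1$ elements of degree at most $n+1$.*
3. *In all cases, $S$ has at most $N$ components and index at most $n$ at every point. For $m=1$, both bounds are attained.*

For plane sextics we get $N=18$, which matches the $18$-cycle in the Coxeter diagram for K3 surfaces of degree $2$ [AET]. Our last result shows that the smoothness found in [Hac] and [DH] is exceptional.

**Theorem 3.** *If $m=1$ and $N\ge6$, then the stack $\mathfrak X$ is singular.*

So $\mathfrak X$ can be smooth only for plane curves of degree prime to $3$, for curves of odd bidegree on the quadric, and for $(k,n)=(1,2),(1,3),(2,2)$.

The description has limits. We do not decide which deformations of the two cones are smoothable, we do not list the surfaces in case (e), and we leave smoothness open in the last three cases.

Klt degenerations of del Pezzo surfaces have been studied in [HP], [UZ], [Pen] and [Orb], and the last of these also discusses slc degenerations. Prokhorov [Pro] treats normal log canonical degenerations of Picard rank one. The work closest to our method is [ABB+] and [BL], where degenerations to cones over arbitrarily long cycles show that the Calabi–Yau moduli stack is unbounded. We show that KSBA stability stops this process exactly at the Farey cycle, and we deal with the surfaces that have no anticanonical cycle.

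### Techniques

An anticanonical cycle carries an integral affine structure, which identifies its nodes with fractions in $\mathbb R/k\mathbb Z$. A Newton polygon argument, refining one of Hacking, bounds their denominators by $n$. Degenerating to the cone over the cycle and subdividing gives $F_{k,n}$. A Riemann–Roch formula produces anticanonical curves on klt surfaces and also identifies the tails. In case (b), a preliminary degeneration yields a surface whose double cover has a cycle.

### Outline

Section 2 collects basic properties of stable surfaces. Section 3 constructs the Farey degeneration. Section 4 proves the existence of anticanonical curves. Section 5 treats the remaining surfaces and proves Theorems 1 and 2. Section 6 proves Theorem 3.

### Conventions

We work over $\mathbb C$. A *del Pezzo surface* is a connected projective slc surface with ample $-K$. All families and smoothings are $\mathbb Q$-Gorenstein. The *index* at a point is the Cartier index of $K$.

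## 2. Stable del Pezzo surfaces

Call a del Pezzo surface $S$ *$n$-stable* if $(S,(1/n+\epsilon)D)$ is slc for some $D\in|-nK_S|$. A point $(S,D)$ of $\mathfrak X$ gives a smoothable $n$-stable surface, by means of the divisor $mD$. We therefore suppress $m$ from now on. Throughout, $n\ge2$.

### 2.1. The anticanonical ring

Set $R=\bigoplus_j H^0(S,\omega_S^{[-j]})$. By slc vanishing [Fuj] and Serre duality, $H^1(S,\omega_S^{[j]})=0$ for all $j$. Hence $R$ is Gorenstein with $\omega_R=R(-1)$, and its elements extend in families. It follows that $n$-stability is an open condition, and that $h^0(-K_S)=k+1$ when $S$ is smoothable.

The stack $[(\operatorname{Spec}R\setminus0)/\mathbb G_m]$ is the canonical covering stack of $S$. Flat families of anticanonical rings correspond to $\mathbb Q$-Gorenstein families; see [DH, §2].

### 2.2. The non-klt locus

Write the normalization of $S$, with its conductor, as $\bigsqcup(Y_i,C_i)$. We call the components of the $C_i$ *boundary curves*. A boundary curve is *folded* if it is glued to itself by an involution. By [Hac, §5], every boundary curve is a $\mathbb P^1$, and $S$ has one of the following types.

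- **(A)** $S$ is normal, with at most one non-klt point $o$.
- **(B)** There are two plt components, glued along one curve.
- **(B\*)** There is one plt component, with one folded curve.
- **(C), (D)** All boundary curves pass through one point $o$, and $S$ is semi log terminal elsewhere. Over $o$, each $(Y_i,C_i)$ is either toric with two boundary curves or dihedral with one. In type (D), the components form a cycle and $o$ is a degenerate cusp. In type (C), they form a chain, any unmatched boundary curve at an end is folded, and $o$ is an index $2$ quotient of a degenerate cusp.

Let $Z$ be the non-klt locus of $S$. It is empty, the point $o$, or the double locus. If $S$ is $n$-stable, then $D$ avoids $o$, so the index at $o$ divides $n$.

The smoothable semi log terminal singularities are the following [KSB], [Hac, §6]: Du Val points, the pinch point, and
$$\{xy=h(w)\}\subset\tfrac1j(a,-a,1),\qquad h=0\ \text{ or }\ h=w^l\text{ with } j\mid l. \tag{2.1}$$
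The normal ones are the T-singularities.

If a boundary curve $C$ passes through $o$, its different has degree less than $2$. So it equals $o+(1-1/j)p$ for some $p$ and some $j\ge1$, and $-K_S\cdot C=1/j$. If $S$ is smoothable and $C$ is folded, then $j=1$. Indeed, otherwise the involution would fix $p$, and at a pinch point the normalization is smooth.

**Lemma 2.1.** *If an $n$-stable surface has a point of the form (2.1), then $j\le n$.*

*Proof.* On the canonical cover, $D$ has an equation $f$ of weight $n$ modulo $j$.

Suppose $h=0$. By adjunction, $f(0,0,w)$ has order $\gamma<n$. As $\gamma\equiv n\pmod j$, we get $j\le n$.

Suppose $h=w^l$, and substitute $x=u^l$, $y=v^l$, $w=uv$. Since $(\mathbb A^2,(1/n+\epsilon)\operatorname{div}f)$ is lc, the diagonal enters the Newton polygon of $f$ at a point $(\rho,\rho)$ with $\rho<n$. There are two possibilities.

First, $f$ may contain a monomial $u^\alpha v^\beta$ with $\alpha,\beta<n$. If $\alpha\ne\beta$, then $j\le|\alpha-\beta|<n$. If $\alpha=\beta$, then $j$ divides $n-\alpha$.

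Second, $(\rho,\rho)$ may lie on an edge joining $x^iw^\gamma$ and $y^{i'}w^{\gamma'}$, with $i,i'\ge1$. We have
$$(x^iw^\gamma)^{i'}(y^{i'}w^{\gamma'})^{i}=w^e,\qquad e=(i+i')\rho\ge ii'j .$$
Comparing weights gives $e\equiv(i+i')n\pmod j$. Since $\rho<n$, we obtain
$$(i+i')n\ \ge\ e+j\ \ge\ (ii'+1)j\ \ge\ (i+i')j.\qquad\square$$

### 2.3. Extending divisors from the non-klt locus

We use Kawamata–Viehweg vanishing in the following form [Sak]. On a normal projective surface, $H^i(K+M)=0$ for $i>0$ and every nef and big Weil divisor $M$.

**Lemma 2.2.** *Let $j\ge1$. If $o$ exists, assume that $jK_S$ is Cartier there.*

1. *If $Z=\{o\}$, then some member of $|-jK_S|$ avoids $o$.*
2. *If $S$ is not normal, take sections of $\lfloor-j(K_C+\operatorname{Diff})\rfloor$ on the boundary curves $C$. Suppose that they agree at $o$, and agree under the gluing up to the sign $(-1)^j$. Then they extend to a section of $\omega_S^{[-j]}$.*

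*Proof.* The first part is Nadel vanishing, since the multiplier ideal of $S$ is the ideal of $o$.

For the second part, the sections extend locally to the $Y_i$, and the extensions descend to $S$ by [Kol, Proposition 5.8]. Put $L_i=-(K_{Y_i}+C_i)$. The obstruction to a global extension lies in
$$\bigoplus H^1(Y_i,jL_i-C_i)=\bigoplus H^1(Y_i,K_{Y_i}+(j+1)L_i)=0.\qquad\square$$

**Lemma 2.3.** *Assume $Z\neq\emptyset$.*

1. *If $B\in|-jK_S|$ and $(S,\frac1jB)$ is slc near $Z$, then it is slc.*
2. *Suppose that $(S,(1/n+\epsilon)D)$ is slc near $Z$ for a general $D\in|-nK_S|$. Suppose also that either $S$ has type (C) or (D), or that for each $i$ some section of $\omega_S^{[-n]}$ vanishes on $Z$ but not identically on $Y_i$. Then $S$ is $n$-stable.*

*Proof.* (1) For small $\eta>0$, the non-klt locus of $(Y_i,C_i+\frac{1-\eta}{j}B)$ is connected, by the Kollár–Shokurov theorem. Near the preimage of $Z$, it equals that preimage. So the pair is klt elsewhere, and we let $\eta\to0$.

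(2) By (1), the pair $(Y_i,C_i+\frac1nD)$ is lc Calabi–Yau. We must show that it is klt away from $Z$. If not, the reduced boundary of a dlt model $\pi:Y'\to Y_i$ is disconnected. By [Kol, Proposition 4.37], it then consists of two disjoint sections of a $\mathbb P^1$-fibration. This is impossible in types (C) and (D), where two boundary curves of the dlt model meet.

In the other case, call the sections $E_0$ and $E$, with $E_0$ over $Z$, and let $F$ be a general fibre. The rest of the boundary is vertical, so $\pi^*D\cdot F=\operatorname{ord}_ED$. Since $D$ is general and $1/n<1$, we have $\operatorname{ord}_ED'\ge\operatorname{ord}_ED$ for every $D'\in|-nK_S|$. Taking $D'$ to contain $Z$ but not $Y_i$ gives $\pi^*D'\cdot F>\pi^*D\cdot F$, a contradiction. $\square$

**Corollary 2.4.** *Let $S$ have type (C) or (D). Assume that $nK_S$ is Cartier at $o$ and that folded curves have anticanonical degree $1$. If $-K_S\cdot C\ge1/n$ for every boundary curve $C$, then $S$ is $n$-stable.*

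*Proof.* On $C$, choose a coordinate $z$ compatible with the gluing, such that the different is $[0]+(1-1/j)[\infty]$. On a folded curve, arrange that the involution is $z\mapsto-z$.

Put $l=\lfloor n/j\rfloor\ge1$. On a folded curve, $l=n$ is even. By Lemma 2.2, suitable multiples of the sections $(1+z^l)(z\partial_z)^n$ extend to a section with divisor $D$. Away from $o$, the coefficients of $\operatorname{Diff}+\frac1nD|_C$ are $1/n$ and $1-l/n$. Both are less than $1$, so inversion of adjunction and Lemma 2.3 apply. $\square$

## 3. Anticanonical cycles and Farey cones

In this section we show that an anticanonical cycle is encoded by a finite set of fractions. The degeneration to the Farey cone follows.

### 3.1. The ring of a subdivided circle

Let $V\subset\mathbb Q/k\mathbb Z$ be finite and non-empty. Its preimage divides the line $\{1\}\times\mathbb R$ into intervals. The cone over each interval defines an affine toric surface, graded by the first coordinate of $\mathbb Z^2$. Glue these surfaces cyclically along their boundary rays, using one period, and let $A_V$ be the resulting graded ring.

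The ring $A_V$ has a basis consisting of $1$ and elements $\theta_{j,u}$, for $j\ge1$ and $u\in\frac1j\mathbb Z/k\mathbb Z$. The product is
$$\theta_{j,u}\,\theta_{j',u'}=\sum\theta_{j+j',\,(j\tilde u+j'\tilde u')/(j+j')}. \tag{3.1}$$
The sum runs over pairs of lifts $\tilde u,\tilde u'$ lying in a common closed interval, up to simultaneous translation by $k\mathbb Z$.

The surface $\operatorname{Spec}A_V$ is a degenerate cusp, and the toric $2$-forms generate its dualizing sheaf in degree $0$. So $A_V[w]$ is Gorenstein, with canonical module generated in degree $1$. The group $\mathbb G_m$ acts on its spectrum freely in codimension one. Hence $A_V[w]$ is the anticanonical ring of a del Pezzo surface of type (D).

We define $F_{k,n}=\operatorname{Proj}A_{\mathcal F_{k,n}}[w]$. Consecutive Farey fractions span a unimodular cone, so for $N\ge4$ this agrees with the introduction. The involution $\iota$ of $F_{2k,n}$ has finitely many fixed points, so $G_{k,n}$ is a del Pezzo surface of type (C).

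The boundary curve at a fraction of denominator $j$ has degree $1/j$. By Corollary 2.4, the surface $F_{k,n}$ is $n$-stable, and so is $G_{k,n}$ for even $n$.

### 3.2. Cycles on stable surfaces

**Proposition 3.1.** *Let $S$ be an $n$-stable del Pezzo surface of degree $k$. Let $B\in|-K_S|$ be cut out by $w\in R_1$, with $(S,B)$ slc. Assume that at each point of $B$, the surface $S$ is Gorenstein or locally smoothable. Then either $B$ is smooth and $S$ is as in Theorem 1(c), or $R/(w)\cong A_V$ for some $V\subset\mathcal F_{k,n}$.*

*Proof.* The ring $A=R/(w)$ is Gorenstein of dimension $2$, with $\omega_A\cong A$. The stack $\mathcal B=[(\operatorname{Spec}A\setminus0)/\mathbb G_m]$ is a Cartier divisor in the canonical covering stack. It is connected, nodal by adjunction, and generically a scheme. Its section ring is $A$.

The dualizing sheaf of $\mathcal B$ is trivial. So its smooth points have trivial stabilizers, and the stabilizer of a node preserves both branches.

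Suppose $\mathcal B$ has no node. Then $S$ is smooth along the ample curve $B$ and Gorenstein elsewhere. Hence $S$ is normal and Gorenstein, and (c) holds by [HW].

Otherwise, $\mathcal B$ is a cycle of rational curves. At a node with stabilizer $\mu_j$, the equivariant splitting lemma gives the canonical cover of $S$ an equation $xy=h(w)$. This equation is invariant. If it were not, the fixed origin would survive in every equivariant deformation, and $S$ would be neither Gorenstein nor smoothable there. Thus the point has the form (2.1). So $x$ and $y$ have opposite weights, and $j\le n$ by Lemma 2.1.

Each normalized component of $\mathcal B$ is a $\mathbb P^1$ with stack structure at its two marked points. Its section ring is therefore toric, say $\mathbb C[\sigma\cap M]$, with a surjective degree map $M\to\mathbb Z$. The primitive generator $e$ of the ray at a node has degree $j$.

Extend $e$ to bases $(e,f)$ and $(e,f')$ of the two adjacent lattices, with $f$ and $f'$ pointing into their cones. The weights of $x$ and $y$ are $\deg f$ and $\deg f'$ modulo $j$. After adding a multiple of $e$ to $f'$, we may assume $\deg f'=-\deg f$. Sending $f'$ to $-f$ then identifies the two lattices and preserves the degree.

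In this way we lay the cones side by side in $\mathbb Z^2$, with the degree as first coordinate. Going once around the cycle gives a shear, which translates $\{1\}\times\mathbb R$ by an integer $k'$. The rays give a set $V\subset\mathbb Q/k'\mathbb Z$ with denominators at most $n$.

The torus of each component rescales its two ray generators independently, so all gluing constants can be made equal to $1$. Hence $A\cong A_V$. Finally, $\dim A_j=k'j$ for $j>0$, which gives $k'=K_S^2$. $\square$

**Proposition 3.2.** *In the second case of Proposition 3.1, the surface $S$ specializes to $F_{k,n}$. If $N\ge4$, then Theorem 2(1) holds for $S$.*

*Proof.* The $w$-adic filtration degenerates $R$ to $A_V[w]$.

Choose a piecewise linear function $\psi\ge0$ on the circle that vanishes on $V$. Require it to be concave on each interval of $V$, with bends exactly at the points of $\mathcal F_{k,n}\setminus V$. Scale it so that the weights $\operatorname{wt}\theta_{j,u}=j\psi(u)$ are integers.

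Each term on the right of (3.1) has weight at least the sum of the weights on the left. Equality holds exactly when no point of $\mathcal F_{k,n}$ lies strictly between $\tilde u$ and $\tilde u'$. So the associated graded ring is $A_{\mathcal F_{k,n}}$, which proves the first claim.

Let $N\ge4$. For a fraction $a$ of denominator $j$, let $\vartheta_a\in R$ lift $\theta_{j,a}$. The monomials in adjacent $\vartheta_a,\vartheta_b$ give a basis of the associated graded ring of $A_V$, and hence of $A_V$. Multiplying them by the powers of $w$ gives a basis of $R$.

Give $w$ a sufficiently large weight. Then a non-adjacent product is a combination of basis monomials of strictly greater weight. Repeated substitution terminates in each degree, so these relations form a Gröbner basis. $\square$

**Example 3.3.** Let $k=1$ and $n=3$. The fractions are $0,\frac13,\frac12,\frac23$. Every surface in case (a) is a complete intersection of degrees $(3,6)$ in $\mathbb P(1,1,2,3,3)$.

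## 4. Existence of anticanonical curves

We now look for $B\in|-K_S|$ with $(S,B)$ slc. The klt case rests on the following formula.

**Lemma 4.1.** *Let $(Y,C)$ be a projective plt surface pair, with $C$ irreducible and only T-singularities away from $C$. Suppose that $L=-(K_Y+C)$ is nef and big, and that $L\cdot C>0$. Then $C\cong\mathbb P^1$ passes through $s\le3$ singular points, whose orders $r_i$ satisfy $\sum(1-1/r_i)<2$. The restriction map*
$$H^0(Y,L)\to H^0(\mathbb P^1,\mathcal O(2-s))$$
*is surjective, and*
$$h^0(Y,L)=L^2+2-\sum b_i/r_i$$
*for some integers $0<b_i<r_i$.*

*Proof.* The first claim is adjunction. Since $L-C=K_Y+2L$, vanishing gives the surjectivity and the equality $h^0(L)=\chi(L)$. Since $-C=K_Y+L$, it also gives $\chi(\mathcal O_Y)=\chi(\mathcal O_C)=1$.

We apply Riemann–Roch with local corrections [Rei]. A T-singularity contributes nothing for the class $-K_Y$, because it is smoothable. At a point $\frac1r(1,a)$ with $C=\{y=0\}$, the sheaf $\mathcal O(L)$ consists of the functions of weight $1$. Its contribution is
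$$\frac1r\sum_{\zeta^r=1,\ \zeta\ne1}\frac{\zeta^{-1}-1}{(1-\zeta)(1-\zeta^a)}=\frac{r-1}{2r}-\frac br,$$
where $ab\equiv1\pmod r$ and $0<b<r$. The main term is
$$1+\tfrac12L\cdot(L-K_Y)=1+L^2+\tfrac12L\cdot C=L^2+2-\sum\frac{r_i-1}{2r_i}.$$
Adding the contributions gives the formula. $\square$

For Picard rank one, the next statement is in [HP]; see also [Orb]. We include a proof in general.

**Proposition 4.2.** *Let $S$ be a smoothable klt del Pezzo surface. Then $(S,B)$ is lc for a general $B\in|-K_S|$.*

*Proof.* Suppose that the log canonical threshold $c$ of $B$ is less than $1$. By tie breaking, some lc place $E$ of $(S,cB)$ is the only lc place of an lc pair $(S,\Delta)$ with $-(K_S+\Delta)$ ample. Let $A(E)$ be the log discrepancy of $E$ over $S$. As $B$ is general,
$$\operatorname{ord}_EB'\ \ge\ A(E)/c\ >\ A(E)\qquad\text{for all }B'\in|-K_S|. \tag{4.1}$$

Let $\pi:S'\to S$ extract only $E$, or let it be the identity if $E\subset S$. After slightly decreasing the coefficients of the rest of $\Delta$, we obtain a plt pair $(S',E+\Delta')$ with $-(K_{S'}+E+\Delta')$ ample. Let $H$ be a general effective $\mathbb Q$-divisor in this ample class, and put
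$$L'=-(K_{S'}+E)=-\pi^*K_S-A(E)E\ \sim_{\mathbb Q}\ \Delta'+H.$$

The negative part of $L'$ is supported in $\Delta'$. Since $S'$ is of Fano type, we may contract it by a morphism $g:S'\to Y$. Put $C=g_*E$ and $L=g_*L'$. The morphism $g$ is crepant for the plt Calabi–Yau pair $(S',E+\Delta'+H)$, so $(Y,C)$ is plt. The divisor $L$ is nef and big, and $L\cdot C\ge g_*H\cdot C>0$.

Every connected component of the negative part meets $E$, because $L'$ is positive on curves disjoint from $E$. So $Y\setminus C$ is an open subset of $S$, and Lemma 4.1 applies. We have $L^2=\operatorname{vol}(L')\le k$.

By (4.1), $h^0(Y,L)=k+1$, and all these sections vanish on $C$. The surjectivity in Lemma 4.1 then forces $s=3$. It follows that $\sum b_i/r_i\ge\sum1/r_i>1$, and so $h^0(Y,L)<k+1$. This is a contradiction. $\square$

**Proposition 4.3.** *A smoothable del Pezzo surface $S$ has a curve $B\in|-K_S|$ with $(S,B)$ slc, except possibly in two cases: $S$ has type (B) with three non-Gorenstein points on the double curve, or $o$ has index greater than $1$.*

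*Proof.* By Proposition 4.2, we may assume $Z\ne\emptyset$. By Lemma 2.2, Lemma 2.3(1) and inversion of adjunction, it suffices to find a suitable section on $Z$. In type (A) there is nothing more to do.

In the other types we use multiples of the vector field $z\partial_z$ on each boundary curve. The different of $(S,B)$ is then $[0]+[\infty]$, which is lc. It remains to choose $z$.

- In type (D), put $o$ at $0$, and the other singular point, if there is one, at $\infty$.
- In type (B), put the singular points, of which there are at most two, in $\{0,\infty\}$.
- In type (B\*), the fixed points of the involution give pinch points, so the singular points of $Y$ on $C$ come in conjugate pairs. There is at most one pair. We may assume that it lies in $\{0,\infty\}$ and that the involution is $z\mapsto1/z$. This involution negates $z\partial_z$, as required. $\square$

## 5. Surfaces without anticanonical cycles

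We take up the two exceptions in Proposition 4.3 in turn.

### 5.1. Tails

Let $g(x,y,z)$ be the weighted homogeneous equation of a Du Val singularity of type $D$ or $E$, with weights $(a,b,c)$. A *tail* of that type is a hypersurface
$$\{g(x,y,z)+t\,h(x,y,z,t)=0\}\subset\mathbb P(a,b,c,1),$$
with boundary curve $\{t=0\}$.

**Proposition 5.1.** *Let $S=Y_1\cup_CY_2$ be smoothable of type (B), with three non-Gorenstein points on $C$. Then one component, say $Y_1$, is a tail, and one of the following holds.*

1. *Both components are tails of type $D_4$, and $k=1$.*
2. *There is a del Pezzo surface $S'$ of degree $k$ with T-singularities, having a Du Val point of the same type as the tail. The surface $Y_2$ is obtained by extracting the trivalent curve of that point.*

*In particular, $k\le4$, and the three points have index at most $6$.*

*Proof.* Let $\mathcal C$ be the orbifold double curve. Its orders $r_1\le r_2\le r_3$ are $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Put $\delta=\deg(-K_{\mathcal C})$. From this list,
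$$\delta\le1/r_3,\qquad \delta\cdot\operatorname{lcm}(r_1,r_2,r_3)\le2. \tag{5.1}$$

Let $M_i$ be the normal bundle of $\mathcal C$ in $Y_i$. The stabilizers act faithfully on it, so the same list shows that $\deg M_i\notin\mathbb Z$. By (2.1), the bundle $M_1\otimes M_2$ has integral degree. The leading term of a smoothing gives a non-zero section of it. So we may assume $\deg M_1>0$.

By Lemma 4.1,
$$h^0(Y_i,L_i)\ \ge\ L_i^2+2-\sum(1-1/r_l)\ >\ 0. \tag{5.2}$$
A non-zero section of $L_1$ vanishes along $C$ to some order $e\ge1$. It gives an effective divisor in the class $-K_{\mathcal C}-eM_1$. This class has degree less than $1/r_3$, so the divisor is zero.

Looking at the point of order $2$, we see that $e$ is odd. By (5.1), $e\le2$. Hence $e=1$ and $M_1=-K_{\mathcal C}$. The divisor of our section is ample, hence connected, and so it equals $C$. Thus $K_{Y_1}\sim-2C$.

Let $t$ be the equation of $C$. By vanishing, the section ring of $(Y_1,C)$ modulo $t$ is the anticanonical ring of $\mathcal C$. This is the ring of the Du Val singularity with arms $r_1,r_2,r_3$. Therefore $Y_1$ is a tail, and $L_1^2=\delta$.

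Suppose $\deg(M_1\otimes M_2)\ge1$. Then $\deg M_2>0$, and the same argument applies to $Y_2$. So $2\delta\ge1$, which gives (1).

Otherwise, $M_2=K_{\mathcal C}$. Then $Y_2$ is Gorenstein along $C$, and $-K_{Y_2}=L_2+C$ is nef and big, with degree zero only on $C$. Contracting $C$ gives $S'$, with $K_{S'}^2=L_2^2+\delta=k$. This is (2).

The surface $S'$ is smoothable [HP, Proposition 3.1]. So the root system of the tail embeds in $K^\perp$ on a smooth del Pezzo surface of degree $k$. This forces $k\le4$ and rank at most $8$, whence $r_3\le6$. $\square$

### 5.2. Folds

We use the following result from [ABB+, §4]. Let $(Y,C+\Delta)$ be an lc Calabi–Yau pair with $\Delta$ ample, and let $v$ be a positive integral multiple of an lc place. Then filtering by $v$ gives a test configuration $(\mathcal Y,\mathcal C+\Delta_{\mathcal Y})$ with integral central fibre $Y_0$. The divisor $\Delta_{\mathcal Y}$ is relatively ample, and $(\mathcal Y,\mathcal C+\Delta_{\mathcal Y}+Y_0)$ is lc and crepant birational to the trivial configuration with its central fibre.

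**Proposition 5.2.** *Let $S$ be smoothable and $n$-stable. Suppose that $o$ has index $2$, with canonical cover a cusp or a degenerate cusp. Then $S$ specializes to $G_{k,n}$.*

*Proof.* The surface $S$ has type (A) or (C), and $n$ is even. Fix a stable $D\in|-nK_S|$ and put $\Delta=\frac1nD$.

*Step 1 (A first degeneration).* On a dlt model of each $(Y_i,C_i)$, two boundary curves meet over $o$. Blow up such a point, and let $E_i$ be the exceptional curve. Take the test configuration $\mathcal Y_i$ of $(Y_i,C_i+\Delta)$ given by $v_i=d_i\operatorname{ord}_{E_i}$.

Consider the induced configuration of a boundary curve $C$, after normalization. Its central fibre is irreducible. Otherwise, the component containing the limit of $o$ would also contain a node, and its anticanonical degree could not be positive.

Since $D$ is stable, $o$ is the only lc centre of the Calabi–Yau pair induced on $C$. So the configuration is given by $\lambda\operatorname{ord}_o$, with $\lambda$ proportional to $d_i$. We have $\lambda>0$, because the ring $\operatorname{gr}_{v_i}\mathcal O(Y_i\setminus D)$ is positively graded.

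The components form a chain, so we can choose the $d_i$ to make the numbers $\lambda$ agree on glued curves. The gluing and folding involutions then extend over $\mathbb A^1$. They generate a finite relation, since only the zero-dimensional lc centres of a fibre lie on several branches of the boundary. By [Kol, Corollary 5.33 and Theorem 5.38], the $\mathcal Y_i$ glue to a test configuration of $(S,\Delta)$.

Call its central fibre $(S_1,B_1)$. The limit $o_1$ of $o$ is an lc centre of $S_1$. Hence it does not lie on $B_1$. Its index is greater than $1$, as the Gorenstein condition is open.

*Step 2 (The limit divisor).* The central fibre of $\mathcal Y_i$ is birational to the exceptional divisor of a weighted blow-up of $E_i\times\{0\}$. That divisor is a $\mathbb P^1$-bundle over $E_i$, and its different consists of two disjoint sections and two fibres. So each normalized component of $(S_1,B_1)$ is crepant birational to a toric pair.

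It follows that $B_1$ is an integral divisor, and that $K_{S_1}+B_1$ is trivialized on each normalized component by a toric $2$-form. The double residues of these forms are $\pm1$, so their squares glue. Thus
$$2(K_{S_1}+B_1)\sim0 .$$
On the other hand, $K_{S_1}+B_1\not\sim0$, because of the index at $o_1$. So $S_1$ is not normal, and it has type (C).

The surface $S_1$ is smoothable, being a specialization of $S$. Its folded curves therefore have degree $1$. Its other boundary curves are limits of those of $S$, so they have degree at least $1/n$ by Lemma 2.1. By Corollary 2.4, $S_1$ is $n$-stable.

*Step 3 (The double cover).* Let $\tilde S\to S_1$ be the double cover defined by $K_{S_1}+B_1$, with involution $\iota$. It is étale in codimension one, so $\tilde S$ is an $n$-stable del Pezzo surface of degree $2k$. The preimage $\tilde B$ of $B_1$ is anticanonical, the pair $(\tilde S,\tilde B)$ is slc, and the equation $w$ of $\tilde B$ satisfies $\iota w=-w$.

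The cover splits over each normalized component, so $\iota$ preserves no component of $\tilde S$. A fixed point on $\tilde B$ thus lies over a folded curve, and $\tilde S$ is Gorenstein there. At the other points of $\tilde B$ the cover is étale, so $\tilde S$ is locally smoothable.

Let $\tilde R$ be the anticanonical ring of $\tilde S$. Proposition 3.1 gives $\tilde R/(w)\cong A_V$ with $V\subset\mathcal F_{2k,n}$.

The involution permutes the toric pieces of $\operatorname{Spec}A_V$. So it acts on $\mathbb R/2k\mathbb Z$ by a non-trivial integral affine map, and it permutes the basis $\theta_{j,u}$ up to scalars. The invariant part of $\tilde R_1$ has dimension $h^0(-K_{S_1})=k+1$. Hence $\iota$ has trace $2$ on the $2k$-dimensional space $(A_V)_1$.

This is possible only if $\iota$ is a reflection whose two fixed points are integers, and if it fixes the two corresponding basis elements. After a translation, $\iota(u)=-u$.

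Now carry out Proposition 3.2 with a symmetric $\psi$, and rescale the generators so that $\iota\vartheta_a=\vartheta_{-a}$. Taking invariants specializes $S_1$ to $G_{k,n}$. $\square$

### 5.3. Summary

*Proof of Theorem 1.* Suppose that $S$ has an anticanonical curve $B$ with $(S,B)$ slc. Then Propositions 3.1 and 3.2 give (a) or (c).

Otherwise, we are in one of the two exceptions of Proposition 4.3. The first gives (d), by Proposition 5.1. In the second, the canonical cover of $o$ is simple elliptic, a cusp, or a degenerate cusp [KSB]. In the simple elliptic case we get (e). In the other two cases the index is $2$, and Proposition 5.2 gives (b).

We next prove boundedness. It is classical in case (c). In cases (d) and (e), we show that $S$ is $60$-stable.

The divisor $60K_S$ is Cartier along $Z$. By Lemma 2.2, a general member of $|-60K_S|$ avoids $o$ in case (e), and meets $C$ transversally at general points in case (d). For each component, there is a section of $\omega_S^{[-1]}$ that vanishes on $Z$ and is non-zero on that component. In case (d) this follows from (5.2), and in case (e) any non-zero section works. Taking powers, we may apply Lemma 2.3(2).

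So these surfaces occur in the finitely many stacks $\mathfrak X$ with $(m,n)=(1,60)$. Those stacks are of finite type [KX].

For the converse, recall from §3.1 that the two cones are $n$-stable, and that $n$-stability is open. A stable divisor extends along any smoothing. Hence an $n$-stable surface that smooths to the given type occurs in $\mathfrak X$. Finally, a general smooth del Pezzo surface has a nodal anticanonical curve, so it specializes to $F_{k,n}$. $\square$

*Proof of Theorem 2.* Part (1) is Proposition 3.2.

For (2), the ring of $G_{k,n}$ is generated by $w^2$, $\vartheta_0$, $\vartheta_k$, and the elements
$$\vartheta_a+\vartheta_{-a},\qquad w(\vartheta_a-\vartheta_{-a})\qquad(0<a<k).$$
This follows from the monomial basis, since $\vartheta_a\vartheta_{-b}=0$ for $0<a,b<k$. These are $2N+1$ elements of degree at most $n+1$, and generators lift to deformations.

For (3), the index at $o$ divides $n$, and Lemma 2.1 bounds the index elsewhere. The number of components cannot drop under specialization, which settles cases (a) and (b). In the other cases there are at most $2\le N$ components. The surface $F_{k,n}$ attains both bounds. $\square$

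## 6. Deformation theory

In this section $m=1$. Since sections of $\omega^{[-n]}$ extend in families, forgetting $D$ is a smooth morphism. So the singularities of $\mathfrak X$ come from deformations of the surface alone.

We find a singular point at a cone over a hexagon. The deformations of this germ were studied in [Ste] and [AC]. We need only one obstruction, which we compute directly.

*Proof of Theorem 3.* The condition $N\ge6$ means that $k\ge3$, or $k=2$ and $n\ge3$, or $k=1$ and $n\ge4$.

*Step 1 (A polygon).* Let $v_1,\dots,v_6\in\mathbb Z^2$ be the vertices of the standard lattice hexagon, so that $v_{i-1}+v_{i+1}=v_i$. We construct a toric del Pezzo surface that smooths to the given type, and whose anticanonical polygon $P$ contains every $v_i/n$.

For $k\ge6$, take the appropriate toric blow-down of the del Pezzo surface of degree $6$. Its polygon contains the hexagon.

For $k\le5$, let $P$ be the convex hull of the points $v_i/j_i$, with $j_i$ as follows.

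| $k$ | $(j_1,\dots,j_6)$ |
|---|---|
| 5 | $(1,2,1,1,1,1)$ |
| 4 | $(1,2,1,2,1,1)$ |
| 3 | $(1,2,1,2,1,2)$ |
| 2 | $(1,3,2,1,3,2)$ |
| 1 | $(1,4,3,2,3,4)$ |

In each row, $j_i\le n$, consecutive entries are coprime, and $j_{i-1}+j_{i+1}=c_ij_i$ for an integer $c_i\ge1$. So the edges of $P$ lie at lattice distance $1$ from the origin. If $c_i>1$, the normal cone at $v_i/j_i$ has height $j_i$ and width $(c_i-1)j_i$, so it gives a T-singularity. If $c_i=1$, the point is not a vertex. The degree is $\sum1/(j_ij_{i+1})=k$. The toric surface is smoothable by [HP, Proposition 3.1], and there is only one deformation type in each of these degrees.

*Step 2 (A family).* Subdivide $P$ along the six rays. The associated Mumford degeneration (see [GHK, §1]) is a family over the toric variety
$$\Sigma=\{t_1t_2=t_4t_5,\ \ t_2t_3=t_5t_6,\ \ t_3t_4=t_6t_1\}\subset\mathbb A^6 .$$
Its general fibre is the toric surface of $P$. Its central fibre $S_0$ is the union of the six toric pieces.

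The edges of $P$ are at distance $1$, so the graded rings of the fibres are their anticanonical rings. Thus the family is $\mathbb Q$-Gorenstein. On the affine chart at the origin of $P$, it is given by
$$y_{i-1}y_{i+1}=t_iy_i,\qquad y_iy_{i+3}=t_{i+1}t_{i+2}.$$

By Corollary 2.4, $S_0$ has a stable divisor $D_0$. Extend it over a neighbourhood of $0\in\Sigma$. Since $\Sigma$ is integral and its general fibre is smoothable, this neighbourhood maps to $\mathfrak X$.

*Step 3 (An obstruction).* The equations of $\Sigma$ are quadratic. So setting $t_2=t_3=\varepsilon$ and the other $t_i$ to $0$ defines a tangent vector of $\Sigma$, and hence of $\mathfrak X$ at $(S_0,D_0)$.

If $\mathfrak X$ were smooth, this vector would extend over $\mathbb C[\varepsilon]/\varepsilon^3$. On the affine chart, we would get a flat algebra with relations
$$y_1y_3=\varepsilon y_2+\varepsilon^2g_1,\quad y_2y_4=\varepsilon y_3+\varepsilon^2g_2,\quad y_4y_6=\varepsilon^2g_3,\quad y_1y_4=\varepsilon^2g .$$
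Compute each of $y_1y_3y_4$ and $y_1y_4y_6$ in two ways. By flatness, we obtain on $S_0$
$$g\,y_3=y_3+g_1y_4,\qquad g\,y_6=g_3y_1 .$$
Restricting the first identity to the $y_3$-axis gives $g(0)=1$. Restricting the second to the $y_6$-axis gives $g(0)=0$. This contradiction proves the theorem. $\square$

Two problems remain.

**Question 6.1.** For which del Pezzo surfaces and which even $n$ does $G_{k,n}$ occur in $\mathfrak X$? By Theorem 1, this is equivalent to asking when case (b) occurs.

**Question 6.2.** Which equations on the coefficients in Theorem 2(1) cut out the smoothable surfaces?
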